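\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=2em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pp}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\uu}{\mathbf u}
\newcommand{\cb}{c_{\mathsf b}}
\newcommand{\NNN}{\mathsf N}
\newcommand{\mm}{\mathsf m}
\newcommand{\sg}{\mathsf g}
\newcommand{\DD}{\mathfrak D}
\newcommand{\bz}{\bar\zeta}
\newcommand{\xiRH}{\xi_{\mathrm{RH}}}

\title[Reflected shocks for smooth non-isentropic implosions]{Reflected shocks for the full family of smooth non-isentropic Euler implosions}
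\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Shkoller and Vicol constructed a sequence of smooth, non-isentropic, self-similar implosions for the compressible Euler equations, indexed by an integer $\NNN\ge1$. With Cialdea, they continued the three-dimensional ground state $\NNN=1$ past the collapse for $1<\gamma\le3+2\sqrt2$, by a computer-assisted argument. We continue \emph{every} member of the family, for $d\in\{1,2,3\}$, all $\gamma>1$ and all $\NNN\ge1$. The continuation always contains exactly one expanding shock. It is unique among self-similar entropy solutions with finitely many jumps and velocity $O(r)$ at the center. The new cases include reflected shocks that decelerate, and explosions whose central pressure grows in time. The proof uses no computer assistance. It rests on an invariant region for an outgoing gradient variable, which carries information through the collapse time.
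\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

When a smooth gas flow implodes, its state at the collapse time is singular at one point and smooth elsewhere. One may then ask whether this state launches a solution for later times, whether that solution contains a shock, and whether it is unique. We answer these questions, within the self-similar class, for all the implosions of~\cite{CSV26}.

We consider the Euler equations for an ideal gas in $\RR^d$,
\begin{equation}\label{euler}
\pp_t\rho+\operatorname{div}(\rho\uu)=0,\qquad
\pp_t(\rho\uu)+\operatorname{div}(\rho\uu\otimes\uu+pI)=0,\qquad
\pp_tE+\operatorname{div}((E+p)\uu)=0,
\end{equation}
with $p=(\gamma-1)(E-\frac12\rho|\uu|^2)$ and $\gamma>1$. Put
\[
\alpha=\tfrac{\gamma-1}2,\qquad a=d\alpha,\qquad b=\sqrt{\gamma p/\rho^\gamma},\qquad \sigma=\tfrac1\alpha\rho^\alpha b .
\]
The sound speed is $\alpha\sigma$, and $2\log b$ is the specific entropy.

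\subsection{Self-similar ansatz}
Smooth radial solutions, with radial velocity $u$, satisfy
\begin{equation}\label{radial}
D_t\sigma+\alpha\sigma\big(u_r+\tfrac{d-1}ru\big)=0,\qquad
D_tu+\alpha\sigma\sigma_r-\tfrac{\alpha\sigma^2}{\gamma b}b_r=0,\qquad D_tb=0,
\end{equation}
where $D_t=\pp_t+u\pp_r$. A self-similar solution with exponents $(c,\cb)$ has the form
\begin{equation}\label{ansatz}
(u,\sigma,b)=\begin{cases}
\big(|t|^{c-1}\bar U,\ |t|^{c-1}\bar\Sigma,\ |t|^{\cb}\bar B\big)(R),& R=r/|t|^c,\quad t<0,\\[2pt]
\big(t^{c-1}U,\ t^{c-1}\Sigma,\ t^{\cb}B\big)(\xi),&\xi=r/t^c,\quad t>0.
\end{cases}
\end{equation}
(Our $c$ is the exponent $\mathsf c_{\mathsf r}$ of~\cite{CSV26,CCSV26}.) Given an integer $\NNN\ge1$, set $n=2\NNN$ and let $k$ be the positive root of
\begin{equation}\label{kdef}
\mathcal P_n(k):=k^2-\tfrac{1-a}nk-\tfrac{a\gamma}2-\tfrac{a\gamma(d+2)}{2n}-\tfrac{2a(1+a)}{n^2}=0 .
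\end{equation}
The exponents of~\cite{CSV26}, and two further constants, are
\begin{equation}\label{exponents}
c=\tfrac{1+k}{1+a},\qquad \cb=\tfrac k{1+a},\qquad
V_\infty=\tfrac1{1+a}\big(1-\tfrac{2k}{d\gamma}\big),\qquad \mu=\tfrac{2+d(\gamma-1)}{2+d\gamma}.
\end{equation}

\subsection{Earlier work}
\begin{itemize}[leftmargin=2em]
\item \textbf{Converging shocks.} Guderley's solution~\cite{Gud42} and its reflection were studied systematically by Lazarus~\cite{Laz81}. Jang, Liu and Schrecker~\cite{JLS24} proved that the reflected shock exists for $1<\gamma\le3$ and is unique for $1<\gamma\le\frac53$. Jenssen and Tsikkou~\cite{JT18} showed that such flows are weak solutions across the collapse. Cialdea~\cite{Cia26} recently proved radial stability of the converging phase for $d=3$ and $\gamma\le\frac53$.
\item \textbf{Implosions without a reflected shock.} Jenssen~\cite{Jen25} constructed continuous implosions whose continuations are shock-free. A blowup of the density therefore does not by itself force a shock.
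\item \textbf{Smooth non-isentropic implosions.} These were found in~\cite{CSV26}, for $d\le3$, $\gamma\le2d+1$ and all $\NNN$. The only continuation result for them that we know is that of Chen, Cialdea, Shkoller and Vicol~\cite[Theorem~1.3]{CCSV26}. It gives a unique reflected shock for $d=3$, $\NNN=1$ and $1<\gamma\le3+2\sqrt2$. The remaining parameters are left open there, with the expectation that similar arguments apply.
\end{itemize}

\subsection{Main results}
We begin with the implosions that are to be continued.

\begin{theorem}[{\cite[Theorem 1.7]{CSV26}} for $\gamma\le2d+1$]\label{th:imp}
Let $d\in\{1,2,3\}$, $\gamma>1$ and $\NNN\ge1$. There is a solution of the form \eqref{ansatz} for $t<0$, with exponents \eqref{exponents}, such that $\rho>0$, $\uu$ and $p$ are real analytic on $\RR^d\times(-\infty,0)$ and
\begin{equation}\label{lim:imp}
\lim_{R\to\infty}\big(R^{\frac1c-1}\bar U,\ R^{\frac1c-1}\bar\Sigma,\ R^{-\frac{\cb}c}\bar B\big)=(\underline v_1,\underline q_1,\underline h_1),\qquad \underline q_1,\underline h_1>0 .
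\end{equation}
\end{theorem}

It is remarked in~\cite{CSV26} that the restriction on $\gamma$ can be relaxed. We include a short proof for all $\gamma>1$, since we need the estimates it provides.

\begin{definition}\label{def:adm}
A profile $(U,\Sigma,B)$ on $(0,\infty)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item It has finitely many jumps, possibly none. It is $C^1$ between the jumps and up to each side of them, and $\Sigma$, $B$ and their one-sided limits are positive.
\item The flow \eqref{ansatz} solves \eqref{radial} away from the jumps. At each jump the Rankine--Hugoniot conditions hold, and the entropy of the gas crossing it does not decrease.
\item $U(\xi)=O(\xi)$ as $\xi\to0^+$.
\end{enumerate}
\end{definition}

\begin{theorem}[\textbf{Main Theorem}]\label{th:main}
Let $d\in\{1,2,3\}$, $\gamma>1$ and $\NNN\ge1$, and take $\underline v_1,\underline q_1,\underline h_1$ from \eqref{lim:imp}. There is exactly one admissible profile with
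\begin{equation}\label{lim:exp}
\lim_{\xi\to\infty}\big(\xi^{\frac1c-1}U,\ \xi^{\frac1c-1}\Sigma,\ \xi^{-\frac{\cb}c}B\big)=(\underline v_1,\underline q_1,\underline h_1).
\end{equation}
It has the following properties.
\begin{enumerate}
\item It has exactly one jump, at some $\xiRH\in(0,\infty)$, and it is real analytic on both sides. The jump is an outgoing shock which satisfies the strict Lax inequalities.
\item There are $\overline q_0,\overline h_0>0$ such that, as $\xi\to0^+$,
\begin{equation}\label{origin}
U=V_\infty\xi+O(\xi^{1+2\mu}),\quad
\Sigma=\overline q_0\,\xi^{\frac d{2+d\gamma}}\big(1+O(\xi^{2\mu})\big),\quad
B=\overline h_0\,\xi^{\frac{d\gamma}{2+d\gamma}}\big(1+O(\xi^{2\mu})\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
For the same parameters, the flow \eqref{ansatz} is a distributional solution of \eqref{euler} on $\RR^d\times\RR$, and $(\rho,\rho\uu,E)\in C(\RR;L^1_{\rm loc})$. It is analytic for $t<0$, implodes at $t=0$, and has a single shock, at $r=\xiRH t^c$, for $t>0$.
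\end{corollary}

\begin{remark}[The explosion in the original variables]
By \eqref{origin}, for $t>0$ and $r\to0$,
\[
u=\big(V_\infty+o(1)\big)\tfrac rt,\qquad \rho\sim r^{-\frac{2d}{2+d\gamma}},\qquad p\to p_0\,t^{-d\gamma V_\infty}\quad\text{with }p_0>0 .
\]
The exponent of the density singularity does not depend on $\NNN$. The parameters of~\cite{CCSV26} all have $c>1$ and $V_\infty\ge0$. Both signs change within the full family.
\begin{itemize}[leftmargin=2em]
\item If $d\ge2$, $\gamma>\frac d{d-1}$ and $\NNN$ is large, then $c<1$. For $d=3$ and $\gamma=\frac53$ this happens exactly when $\NNN\ge13$. The velocity then blows up at the collapse, and the reflected shock decelerates.
\item For $\NNN=1$ we have $V_\infty<0$ when $d=1$, when $d=2$ and $\gamma>2$, and when $d=3$ and $\gamma>3+2\sqrt2$. The gas near the center then keeps moving inward after the shock has passed, and the central pressure grows.
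\end{itemize}
\end{remark}

\subsection{Comparison with previous results}
Theorem~\ref{th:main} contains the main theorem of~\cite{CCSV26} and removes its restrictions on $\gamma$ and $\NNN$, in each of the three dimensions. The uniqueness class is also larger, because neither the number of jumps nor the expansion \eqref{origin} is prescribed. We make no claim about $d\ge4$, or about uniqueness outside the self-similar class.

The overall scheme is the classical one of~\cite{Gud42,Laz81,JLS24}, also followed in~\cite{CCSV26}: an outer and an inner trajectory are joined by the jump conditions. The key issue, identified in~\cite{CCSV26}, is to show that the outer trajectory misses a certain sonic point $P_2$. There this is done with two polynomial barriers, one for each sign of $t$, and the second is verified by computer. We use a different mechanism.

\subsection{Strategy of the proof}
In Lazarus's variable $x=t/r^{1/c}$, the implosion and the outer part of the explosion form one analytic curve. Along it we follow a quantity $\Phi$, equal to the outgoing gradient variable $u_r+p_r/(\rho\alpha\sigma)$, suitably normalized, plus a piecewise affine function of the Mach number and the entropy gradient. We show that $\Phi$ is negative near the center of the implosion and can never vanish afterwards. The condition for this reduces to two quadratic polynomials whose coefficients do not depend on $\NNN$. A Riccati inequality then keeps the trajectory away from $P_2$.

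Riccati equations for gradient variables go back to Lax~\cite{Lax64}; see~\cite{CYZ13} for variable entropy and lower-order corrections. Our variable $H$ below is, up to a factor and an undifferentiated term, one of the differentiated Riemann variables used for stability in~\cite[Section~3.6]{CSV26}. The new points are the choice of the correction and the proof that its sign persists.

For uniqueness, \cite{CCSV26} uses the monotonicity of a velocity component and of a Mach number. We use instead the Bernoulli function, which does not jump at a shock and is monotone on both trajectories for all parameters.

Section~\ref{sec:imp} treats $t\le0$, Section~\ref{sec:exp} treats $t>0$, and Section~\ref{sec:proof} concludes. The algebra is collected in the appendices.

\section{A bound for the imploding profiles}\label{sec:imp}

From now on $d\in\{1,2,3\}$, $\gamma>1$ and $\NNN\ge1$ are fixed. In this section we prove Theorem~\ref{th:imp} and the following estimate, whose notation is introduced in \eqref{constants} and \eqref{Phi}.

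\begin{proposition}\label{prop:imp}
The implosion satisfies $\Phi<0$ for all $t\le0$ and $r>0$. In particular,
\[
\frac{\underline v_1}{\alpha\underline q_1}<-\frac{\lambda_0(s-1)}{(1+k)\lambda_0-(1+a)}<0 .
\]
\end{proposition}

\subsection{A closed system}
For either sign of $t$ we write
\[
u=\tfrac rtV,\qquad\alpha\sigma=\tfrac rtC,\qquad w=c-V,\qquad y=\tfrac Vw,\qquad\tau=\tfrac Cw,\qquad M=\tfrac VC .
\]
Thus $C$ has the sign of $t$. We work where $w=c/(1+y)>0$. A prime on a flow variable denotes $r\pp_r$. The equations \eqref{radial} become $b'/b=e$, where $e:=\cb/w$, and
\begin{equation}\label{VC}
-wC'+\alpha CV'+C\big((1+a)V-1\big)=0,\qquad
-wV'+\tfrac1\alpha CC'+V(V-1)+\tfrac1\alpha C^2\big(1-\tfrac e\gamma\big)=0 .
\end{equation}
The following three quantities are affine functions of $y$:
\[
e=\tfrac{k(1+y)}{1+k},\qquad K:=(1+a)(1-e)=\tfrac{1-ky}c,\qquad\Pi:=\big(d+\tfrac2\gamma\big)e-d=\tfrac{d(V-V_\infty)}w .
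\]
With $A:=V'/C$ and $J:=\Pi-aM^2$, the system \eqref{VC} reads
\begin{equation}\label{AC}
C'/C=\alpha\tau A-K,\qquad(1-\tau^2)A=-KM+\tau J .
\end{equation}
Let $\dot f:=-wf'$. The dot flow points toward decreasing $r$, and $\dot y=-c\tau A$. We obtain
\begin{equation}\label{ODE}
(1-\tau^2)\dot y=G:=L-c\tau^2\Pi,\qquad(1+y)\dot\tau=\tau\big[(1+\alpha)\dot y+1-ky\big],
\end{equation}
where $L(y):=y-(c-1)y^2=y(1-ky)+acy^2$. It follows that
\begin{equation}\label{eta}
\eta:=\frac{|\tau|}{(1+y)^{1+\alpha}}\qquad\text{satisfies}\qquad\eta'=-K\eta .
\end{equation}

To cross $t=0$, put $x=t/r^{1/c}$ and $(u,\sigma,b)=(r^{1-1/c}\hat u,\,r^{1-1/c}\hat\sigma,\,r^{\cb/c}\hat b)(x)$. Then $V=x\hat u$, $C=\alpha x\hat\sigma$ and $r\pp_r=-\frac1cx\pp_x$. Near $V=C=0$, equation \eqref{AC} gives
\begin{equation}\label{star}
V'=-\tfrac1cV+O(V^2+C^2),\qquad C'=C\big(-\tfrac1c+O(|V|+|C|)\big),
\end{equation}
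with analytic right-hand sides, and $x\pp_x\log\hat b=-\cb y$. Hence \emph{$(\hat u,\hat\sigma,\hat b)$ solves a regular analytic ODE near $x=0$}. The limits \eqref{lim:imp} and \eqref{lim:exp} are the values of its solution at $x=0$.

\subsection{The constants}
Define
\begin{equation}\label{constants}
\begin{gathered}
\mm=\sqrt{\tfrac2{a\gamma}},\qquad\kappa=a\mm,\qquad\omega=\tfrac\kappa d=\alpha\mm,\qquad\sg=1+\mm,\qquad s=k\mm,\\
\lambda_0=1+\tfrac{d-1}\sg,\quad\chi=\tfrac{\mm+\kappa}\sg,\quad\delta=d-\lambda_0,\quad\Lambda_0=\delta(1-\omega),\quad\Delta=\mm+2\kappa-d,\quad\ell=\Delta+\kappa-2 .
\end{gathered}
\end{equation}
Then $0<\kappa<\sqrt d$, $\kappa\mm=2/\gamma$ and $\mm=2/\kappa-2\omega$. So all these constants except $s$ are rational functions of $\kappa$. We record
\begin{equation}\label{ids}
\lambda_0-\chi=\tfrac{d-\kappa}\sg,\qquad2\chi-\lambda_0=\tfrac\Delta\sg,\qquad\lambda_0(\mm+\omega)=\mm+\kappa+\Lambda_0 .
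\end{equation}
The next lemma is proved in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:const}
The following hold.
\begin{enumerate}
\item $\Delta>0$, $\lambda_0>\kappa$, $\ell+\Lambda_0>0$, and $1+a\le(1+\alpha)\lambda_0\le1+a+\frac{d-1}2$.
\item $s>1$, and hence $k>\sqrt d\,\alpha$.
\item $\alpha+\frac{1+a}n<k<\gamma+\frac{2(1+a)}n$.
\item $\mathcal P_2(k)\le0$, that is, $2k^2-(1-a)k\le\frac{(d+4)a\gamma}2+a(1+a)$.
\end{enumerate}
\end{lemma}

\subsection{The imploding trajectory}
Put $Y=ky$ and $T=s|\tau|$. Then
\begin{equation}\label{GYT}
(1+a)k\,G=(1-Y)(Y+dk\tau^2)+a(1+y)(Y-T^2).
\end{equation}

\begin{lemma}\label{lem:parabola}
Let $0<T<1$. Along the dot flow, $Y/T^2$ strictly decreases on the curve $Y=T^2$, and $Y/T$ strictly increases on the line $Y=T$. Between the two, $\dot Y>0$ and $\dot T>0$.
\end{lemma}

\begin{proof}
The last claim is clear from \eqref{GYT} and \eqref{ODE}. On $Y=T^2$, the same equations show that $\dot Y/Y-2\dot T/T$ has the sign of
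\[
(1+dks^{-2})(1-\gamma y)-2(1+a)(1-\tau^2).
\]
This is negative. Indeed $dks^{-2}<d/\mm<1+2a$ because $\Delta>0$, and $\tau^2=\frac{a\gamma}{2k}y<\gamma y$ because $a<2k$. On $Y=T$, the quantity $\dot Y/Y-\dot T/T$ has the sign of
\[
(1-\alpha y)\big(1+a+a(1+\tfrac{d\gamma}2)y\big)-(1+a)\big(1-\tfrac{a\gamma}2y^2\big)
=\big[(a-\alpha)(1+a)+\tfrac{ad}2\big]y+\tfrac a2y^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:imp}]
The point $(y,\tau)=(1/k,-1/s)$ is an equilibrium, at which $e=1$, $K=J=A=0$ and $M=-\mm$. Consider a linearized solution proportional to $r^n$, for the moment with $n\neq0$ arbitrary, and write $\bar e=1-e$. From $e'=e\tau A$ and the first equation in \eqref{AC}, to first order,
\begin{equation}\label{linear}
\tau A=-n\bar e,\quad1-Y=(1+k)\bar e,\quad1-T=\big(1+\alpha+\tfrac{1+a}n\big)\bar e,\quad1+\tfrac M\mm=\big(k-\alpha-\tfrac{1+a}n\big)\bar e .
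\end{equation}
The second equation in \eqref{AC} then becomes
\[
(1-s^{-2})n=\tfrac{1+a}k+s^{-2}\big[d+\tfrac2\gamma-\tfrac4\gamma\big(k-\alpha-\tfrac{1+a}n\big)\big],
\]
which is $\mathcal P_n(k)=0$. As a quadratic equation in $n$, it has the root $2\NNN$ and, since $s>1$, a negative root. The equilibrium is therefore a saddle, and its unstable manifold is parametrized analytically by $R^{2\NNN}$.

Take the branch with $\bar e>0$. By \eqref{linear} and Lemma~\ref{lem:const}(iii), the limit of $(1-Y)/(1-T)$ lies in $(1,2)$, so the branch starts in the region
\begin{equation}\label{lens}
0<T^2<Y<T<1 .
\end{equation}
By Lemma~\ref{lem:parabola} it stays there as $R$ increases, and $Y$ and $T$ decrease. By \eqref{eta} there is no equilibrium with $T>0$ and $Y<1$, so the branch tends to the origin. Equation \eqref{star} then gives \eqref{lim:imp}. Near $R=0$, the functions $V$, $C$ and $\bar B/R$ are analytic and nonvanishing in $R^{2\NNN}$. Hence $\rho=(\alpha\sigma/b)^{1/\alpha}$, $\uu$ and $p=\rho(\alpha\sigma)^2/\gamma$ are analytic.
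\end{proof}

The profile of~\cite{CSV26} leaves the same saddle with $|C|$ decreasing~\cite[Corollary~2.16]{CSV26}. It is therefore this one, up to the two scaling symmetries.

\subsection{A barrier for the outgoing gradient}
Let
\[
\DD:=-\tfrac{1-\tau}\tau\,r\pp_r .
\]
On functions of $x$ this is the outgoing characteristic derivative $\frac r{\alpha\sigma}(D_t+\alpha\sigma\pp_r)$. For $|\tau|<1$ it is a positive multiple of $\pp_x$, including at $x=0$. Set
\[
H=(1+\tau)A,\qquad W=\tau A,\qquad S=(1-\tau)A,\qquad Z=M+\sg e-1,\qquad\theta=\tfrac\tau{1+\tau}.
\]
By \eqref{AC},
\begin{equation}\label{constraint}
(1-\tau)H=-KM+\tau J .
\end{equation}
In Appendix~\ref{app:id} we derive
\begin{align}
\DD H&=H\big((\alpha-1)S-(1+\alpha)W\big)+(a-1)MA+K(H+2\Pi)+W(K-\gamma\Pi-d),\label{DH}\\
\DD Z&=\big((1+\alpha)M-Z\big)S+KM-J .\label{DZ}
\end{align}
Note that $\NNN$ does not appear in these equations. Let $\lambda_1=2\chi$ if $d=3$ and $\frac12\le\kappa\le\frac32$, and let $\lambda_1=\lambda_0$ otherwise. Then $\lambda_1\ge\lambda_0$, and we define
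\begin{equation}\label{Phi}
\Phi:=\max\{H+\lambda_0Z,\ H+\lambda_1Z\}.
\end{equation}
Since $s>1$ and $1+y>0$, we have $\sg e-1=\frac{k+s}{k+1}(1+y)-1>y$. Consequently
\begin{equation}\label{thetaZ}
\theta Z>y\qquad\text{whenever }\tau>0 .
\end{equation}

\begin{proposition}\label{prop:key}
Let $y=M\tau\in(-1,1/k)$, and let $H=-\lambda Z$ satisfy \eqref{constraint}. Here $\lambda=\lambda_0$ if $Z<0$, $\lambda=\lambda_1$ if $Z>0$, and either value is allowed if $Z=0$. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\tau<0$, $H>0$, and \eqref{lens} holds;
\item $0\le\tau\le1$.
\end{enumerate}
Then the value $\mathcal D_\lambda$ of $\DD H+\lambda\DD Z$, computed from \eqref{DH}--\eqref{DZ} with $A=H/(1+\tau)$, is negative.
\end{proposition}

The proof is given in Appendix~\ref{app:sign}. The proposition shows that $\Phi$ cannot have a first zero, as $x$ increases, at a point satisfying (a) or (b).

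\subsection{Proof of Proposition~\ref{prop:imp}}
For $t<0$ the trajectory lies in \eqref{lens}, and $H=-\dot y/(c\theta)>0$. By Proposition~\ref{prop:key}, it suffices to show that $H+\lambda_0Z<0$ for small $R$. Note that this forces $Z<0$, and hence $\Phi<0$.

From \eqref{linear} and \eqref{ids},
\[
\lim_{R\to0}\frac{H+\lambda_0Z}{\bar e}=(s-1)n+\lambda_0\Big(s-1-\mm-\omega-\frac{\mm+\kappa}n\Big)=(n+\lambda_0)(s-s_*),
\]
where $s_*=1+(\mm+\kappa+\Lambda_*)/n$ and $\Lambda_*=n\Lambda_0/(n+\lambda_0)$. By \eqref{kdef}, $s$ is the positive root of
\[
(s^2-1)n^2-n\big[(\mm-\kappa)s+d+2\big]-2\kappa(\mm+\kappa).
\]
At $s_*$ this polynomial equals $n\ell+\Lambda_*(2n+\mm+3\kappa+\Lambda_*)$. Since $\mm+3\kappa>d\ge\lambda_0$, that value is at least $n(\ell+\Lambda_0)>0$. Thus $s<s_*$, and $\Phi<0$ for all $x\le0$.

At $x=0$ we have $H=-M/c$ and $Z=M+\frac{s-1}{1+k}$. Moreover $\lambda_0>\chi=\frac{1+a}{1+1/\mm}>\frac1c$. The stated bound on $M=\underline v_1/(\alpha\underline q_1)$ follows. \qed

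\section{The explosion phase portrait}\label{sec:exp}

Now let $t>0$, so that $\tau>0$ and the dot flow points toward decreasing $\xi$. We call the region $\tau<1$ \emph{supersonic} and the region $\tau>1$ \emph{subsonic}, according to the speed of the gas relative to the curves $\xi=\text{const}$. (These names are interchanged in~\cite{CCSV26}.)

\subsection{General properties}
Let
\[
\phi=c\Pi-L,\qquad\psi=(1+\alpha)L+1-ky,\qquad\mathcal T=\frac{(1+y)\big((d+2)k+1-a\big)}{2(1+k)} .
\]
These are functions of $y$, and a prime on them denotes $d/dy$. Since $k>\alpha$, we have $\mathcal T>0$. The first equation in \eqref{ODE} becomes
\begin{equation}\label{ydot}
\dot y=L-\frac{\tau^2\phi}{1-\tau^2}=c\Pi+\frac\phi{\tau^2-1}.
\end{equation}

\begin{lemma}\label{lem:portrait}
The following hold.
\begin{enumerate}
\item In $(-1,1/k]$ the function $\phi$ has exactly one zero $y_2$. It is negative to the left of $y_2$ and positive to the right, and $y_2$ has the sign of $V_\infty$. Every zero of $\phi$ in $(-1,\infty)$ satisfies $(1-ky)\phi'>0$.
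\item $\psi>0$ on $(-1,1/k]$.
\item If $d=1$, then $k<\gamma$. If $d\in\{2,3\}$ and $V_\infty\le0$, then $k\le\frac{1+3a}2$, $1<c\le\frac32$ and $(d-1)|y_2|\le\frac18$. In that case also $k\ge2$ for $d=2$, and $k\ge7$ for $d=3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$ we have $2\mathcal P_2(\gamma)=\gamma(1+\frac52\alpha)-\alpha(1+\alpha)>0$. So $k<\gamma$ by Lemma~\ref{lem:const}(iv).

(i) The polynomial $\phi$ has degree at most two, its $y^2$ coefficient is $c-1$, and
\[
\phi(-1)=-(d-1)c,\qquad\phi(0)=-dV_\infty,\qquad\phi(1/k)=\tfrac{2c}\gamma(1-s^{-2})>0 .
\]
This proves (i) for $d\ge2$. A second zero in $(-1,\infty)$ exists only if $c<1$, and then it exceeds $1/k$ and has $\phi'<0$. For $d=1$ we have $c>1$ and $\phi=(1+y)((c-1)y-V_\infty)$, so we need $c-1+V_\infty>0$. The quantity $(1+\alpha)(c-1+V_\infty)=k-\alpha+1-2k/\gamma$ is affine in $k$, and it is positive at $k=\alpha$ and at $k=\gamma$.

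(ii) The claim is clear for $y\ge0$. For $y<0$ and $c\ge1$, the function $\psi$ is concave, with $\psi(-1)=(d-1)\alpha c\ge0$ and $\psi(0)=1$. For $y<0$ and $c<1$, we have $\psi\ge1+(1+\alpha-k)y>0$.

(iii) Let $d\ge2$ and $V_\infty\le0$. Then $k\ge d\gamma/2>a$, so $c>1$. We divide the inequality of Lemma~\ref{lem:const}(iv) by $k$.

For $d=2$ this gives $k\le\frac12+3\alpha$. Hence $\alpha\ge\frac12$, $k\ge2$ and $\phi(0)\le(\gamma-2)/\gamma^2\le\frac18$.

For $d=3$ it gives $k<\frac12+\frac72\alpha$. Hence $\alpha>2$, $k\ge7$ and $\phi(0)<\frac{\alpha-2}{\gamma(1+3\alpha)}<\frac18$.

In both cases $k\le\frac{1+3a}2$, which means $c\le\frac32$. Finally, convexity of $\phi$ gives $0=\phi(y_2)\le(1+y_2)\phi(0)+|y_2|\phi(-1)$, so $(d-1)c|y_2|\le\frac18$.
\end{proof}

We write $P_2=(y_2,1)$. Define the Bernoulli function
\[
\mathcal B:=w^2+\frac{C^2}\alpha=\frac{c^2(\alpha+\tau^2)}{\alpha(1+y)^2}.
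\]
By \eqref{ODE} and the identity $K+\alpha\Pi=1-e/\gamma$, the derivative $\dot{\mathcal B}$ has the sign of
\begin{equation}\label{Bdot}
\tau^2(1-ky)+\alpha(\tau^2-1)\dot y=c\tau^2\big(1-\tfrac e\gamma\big)-\alpha L .
\end{equation}

\subsection{The supersonic branch}
Continue the implosion through $x=0$. We call its maximal extension in $\{-1<y<1/k,\ 0<\tau<1\}$ the \emph{outer branch}, and denote its domain by $\xi\in(\xi_s,\infty)$.

\begin{proposition}\label{prop:outer}
On the outer branch, $\dot\tau>0$ and $\dot{\mathcal B}>0$. As $\xi\downarrow\xi_s$, the pair $(y,\tau)$ has a limit $(y_s,\tau_s)$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $y_s=-1$, that is, $V\to-\infty$;
\item $\tau_s=1$, $-1<y_s<y_2$, $\xi_s>0$ and $|V'|\to\infty$.
\end{enumerate}
\end{proposition}

We first examine \eqref{DH} at $P_2$. There $S=0$ and $A=W=H/2$. Comparing values at $y=-1$ and $y=1/k$ gives the identity
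\[
(a-1)y+3K-\gamma\Pi-d=4K-2\mathcal T
\]
between affine functions of $y$. So at $P_2$ the right-hand side of \eqref{DH} is
\[
\mathcal D_*(H)=-\tfrac{1+\alpha}2H^2+(2K-\mathcal T)H+2K\Pi .
\]

\begin{lemma}\label{lem:P2}
Evaluate $Z$ at $P_2$, and choose $\lambda$ as in Proposition~\ref{prop:key}. Then $\mathcal D_*<0$ on $(-\infty,-\lambda Z]$.
\end{lemma}

\begin{proof}
At $P_2$ we have $J=KM$. So \eqref{constraint} holds for every $H$, and \eqref{DZ} vanishes. Proposition~\ref{prop:key} therefore gives $\mathcal D_*(-\lambda Z)<0$.

If $y_2>0$, then $Z>0$ and $\Pi=L/c>0$. Thus $\mathcal D_*(0)>0$, and the claim follows by concavity.

If $y_2\le0$, it suffices to show that $\mathcal D_*$ has positive slope at $-\lambda Z$. That slope is at least $\mathcal V(y_2)$, where
\[
\mathcal V(y):=(1+\alpha)\lambda_0(y+\sg e-1)+2K-\mathcal T
\]
is affine in $y$. The function $\mm+\kappa$ decreases in $\kappa$ on $(0,\sqrt d\,]$, so $\mm+\kappa>\sqrt d$. With Lemma~\ref{lem:const}(i), this gives
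\[
\mathcal V(-1)\ge-(d-1),\qquad(1+k)\mathcal V(0)\ge k\big(\sqrt d-\tfrac d2\big)+\tfrac{1+3a}2-k .
\]
Now use Lemma~\ref{lem:portrait}(iii). For $d=1$, we get $\mathcal V(0)>0$, and hence $\mathcal V(y_2)>0$. For $d=2,3$, we get $\mathcal V(0)\ge\frac k{1+k}(\sqrt d-\frac d2)>\frac15$, and hence $\mathcal V(y_2)>\frac78\cdot\frac15-\frac18>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:outer}]
By Propositions~\ref{prop:imp} and~\ref{prop:key}, $\Phi<0$ on the whole branch, and $y<0$ for large $\xi$. Lemma~\ref{lem:parabola} then gives $Y<T^2$ throughout. Also, by \eqref{thetaZ},
\begin{equation}\label{ylower}
\dot y=-c\theta H>c\lambda_0\theta Z>c\lambda_0y .
\end{equation}

\emph{Step 1: monotonicity of $\tau$.} We must show that $(1+\alpha)\dot y+1-ky>0$. For $y\ge0$ this follows from \eqref{ylower}. For $y\le y_2$, the left side is at least $\psi>0$ by \eqref{ydot}. For $y_2<y<0$, by \eqref{ylower} and Lemma~\ref{lem:const}(i), it exceeds $1+y+\frac{d-1}2cy$. This is positive by Lemma~\ref{lem:portrait}(iii).

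\emph{Step 2: monotonicity of $\mathcal B$.} For $y\le0$ we have $L\le0$, so \eqref{Bdot} is positive. On $y=0$, the derivative $\dot y$ has the sign of $V_\infty$. Hence $y>0$ can occur only if $V_\infty>0$. In that case $\tau^2>\frac{a\gamma}{2k}y$, because $T^2>Y$, and \eqref{Bdot} exceeds
\[
\tfrac{\alpha y}{1+a}\big(\tfrac{d\gamma}{2k}-1\big)(1-ky)>0 .
\]

\emph{Step 3: the endpoint.} Both $\tau$ and $\eta$ are monotone, so $y$ has a limit $y_s\in[-1,1/k]$. Suppose $y_s>-1$.

If $\tau_s<1$, then $y_s=1/k$, since by \eqref{eta} there are no equilibria with $y<1/k$ and $\tau>0$. At the limit point, \eqref{ylower} gives $G>0$, while \eqref{GYT} and $Y\le T^2$ give $G\le0$. So $\tau_s=1$.

If $y_s>y_2$, then $\dot y\to-\infty$ by \eqref{ydot}, which contradicts Step 1.

Suppose $y_s=y_2$. Parametrize the branch by the time $\varsigma$ of the vector field $\DD$. In the $(y,\tau)$ plane this field is smooth near $P_2$ and vanishes there, so $\varsigma\to\infty$. The right-hand side of \eqref{DH} is a quadratic polynomial in $H$ whose coefficients converge to those of $\mathcal D_*$. Since $H<-\lambda Z$, Lemma~\ref{lem:P2} gives
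\[
\frac{dH}{d\varsigma}\le-\epsilon_0(1+H^2)
\]
for some $\epsilon_0>0$ and all large $\varsigma$. This is impossible, because $\arctan H$ is bounded.

Hence $y_s<y_2$, and $\dot y\to+\infty$ by \eqref{ydot}. As $y$ converges, this forces $\xi_s>0$.
\end{proof}

\subsection{The subsonic branch}
Let $y_\infty\in(-1,1/k)$ be the zero of $\Pi$. There $V=V_\infty$, $e=\frac{d\gamma}{2+d\gamma}$ and $K=\mu$. By \eqref{ydot}, the system is analytic in the variables $(y,\tau^{-2})$ near $(y_\infty,0)$. This point is a saddle for the $\xi\pp_\xi$ flow, with eigenvalues $-d$ and $2\mu$. The half of its unstable manifold with $\tau^{-2}>0$ is a single orbit, along which
\begin{equation}\label{inner:asy}
V=V_\infty+O(\xi^{2\mu}),\qquad C=C_0\xi^{-\mu}\big(1+O(\xi^{2\mu})\big),\qquad C_0>0 .
\end{equation}
We call its maximal extension in $\{\tau>1\}$ the \emph{inner branch}. It is unique up to dilation of $\xi$.

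\begin{proposition}\label{prop:inner}
On the inner branch, $y<1/k$, $\dot\tau>0$ and $\dot{\mathcal B}>0$. As $\xi$ increases, $\tau$ decreases from $\infty$ to $1$, and $y$ tends to a limit $y_e\ge y_2$.
\end{proposition}

\begin{proof}
On $y=1/k$ we have $\dot y>0$ by \eqref{ydot}, so $y$ cannot reach $1/k$ as $\xi$ increases.

Put $\tilde\psi=\psi+(1+\alpha)\phi=(1+\alpha)c\Pi+1-ky$. This function is affine, and $\tilde\psi(-1)=-(d-1)c\le0$. The sign of $\dot\tau$ is that of $\mathcal N:=\tau^2\tilde\psi-\psi$, which is positive for small $\xi$.

Consider a zero of $\mathcal N$. There $\dot\tau=0$, $\dot y<0$ and $0<\tilde\psi<\psi$. Hence $y<y_2$ and $\tilde\psi'/\tilde\psi\ge1/(1+y)$. We claim that $\pp_y\mathcal N>0$ at this point. If $c\le1$, then $\phi$ is concave, so $\phi'>0$ and
\[
\pp_y\mathcal N=(\tau^2-1)\tilde\psi'+(1+\alpha)\phi'>0 .
\]
If $c>1$, then $(1+y)\psi'=\psi-\psi(-1)-(1+\alpha)(c-1)(1+y)^2<\psi$, so
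\[
\pp_y\mathcal N=\psi\big(\tilde\psi'/\tilde\psi-\psi'/\psi\big)>0 .
\]
Thus $\mathcal N$ is strictly increasing in $\xi$ at each of its zeros, and it can have no first zero. This proves $\dot\tau>0$.

It follows that $\dot y>-(1-ky)/(1+\alpha)$, and therefore the left side of \eqref{Bdot} is positive. Both $\tau$ and $\eta$ decrease with $\xi$, and $1+y>\eta^{-1/(1+\alpha)}$. So $y$ has a limit $y_e>-1$. There are no equilibria with $\tau>1$ and $y\le1/k$, hence $\tau\to1$. If $y_e<y_2$, then \eqref{ydot} would give $\dot y\to-\infty$, contradicting $\dot\tau>0$.
\end{proof}

\subsection{Uniqueness of the subsonic branch}
\begin{lemma}\label{lem:unique}
Let $(V,C)$ be a $C^1$ solution of \eqref{VC} on an interval $I$ with right endpoint $\xi_1\in I$. Assume that $w>0$ and $C>0$ on $I$, and that $\tau(\xi_1)>1$. Then $\tau>1$ on $I$. If $I=(0,\xi_1]$ and $V$ is bounded, then the solution is part of a dilate of the inner branch.
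\end{lemma}

\begin{proof}
Suppose there is a largest point of $I$ at which $\tau=1$. At this point $\Theta:=(1+y)\dot\tau\le0$. The identity $(1-\tau^2)(\dot y-L)=-\tau^2\phi$ gives $\phi=0$. Its one-sided difference quotient gives $2\dot\tau(\dot y-L)=\phi'\dot y$. Eliminating $\dot y$ by \eqref{ODE}, we find
\[
2\Theta^2-\big[2\psi+(1+y)\phi'\big]\Theta+(1+y)(1-ky)\phi'=0 .
\]
Expanding in $y$ shows that $2\psi+(1+y)\phi'+2\alpha\phi=2c\mathcal T$, so the bracket is positive. The constant term is positive by Lemma~\ref{lem:portrait}(i). Hence $\Theta>0$, a contradiction.

Now let $I=(0,\xi_1]$ and $\mathsf t=-\log\xi$. By \eqref{ydot}, there is $\delta_0>0$ such that $\dot y\ge\delta_0$ whenever $|y-1/k|\le\delta_0$ and $\tau>1$. So either $y\ge1/k+\delta_0$ for all large $\mathsf t$, or $y<1/k-\delta_0$ throughout.

In the first case, \eqref{eta} shows that $\varrho:=\eta^{-1/(1+\alpha)}$ tends to infinity. Since $1+y>\varrho$,
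\[
\frac{d\varrho}{d\mathsf t}\ge\frac{\varrho\,(k\varrho-k-1)}{c(1+\alpha)} .
\]
Then $\varrho$ blows up at a finite $\mathsf t$, which is impossible.

In the second case $\eta\to\infty$. As $V$ is bounded, $1+y$ is bounded below, and so $\tau\to\infty$. Then $\dot y=c\Pi+o(1)$, where $\Pi$ is increasing and vanishes at $y_\infty$. Boundedness of $y$ forces $y\to y_\infty$. The solution therefore lies on the unstable manifold of $(y_\infty,0)$.
\end{proof}

\subsection{The Rankine--Hugoniot conditions}
Consider a jump with $w_\pm>0$, where $+$ denotes the outer trace. The jump conditions for an ideal gas are equivalent to
\begin{equation}\label{RH}
\rho_-w_-=\rho_+w_+,\qquad\mathcal B_-=\mathcal B_+,\qquad(\alpha+\tau_-^2)(\alpha+\tau_+^2)=(1+\alpha)^2 .
\end{equation}
The entropy condition is equivalent to the Lax inequalities $\tau_+<1<\tau_-$; see~\cite{CF48}.

\begin{theorem}\label{th:match}
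Exactly one pair, consisting of a point of the outer branch and a point of the inner branch, satisfies the last two relations in \eqref{RH}.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:outer} and~\ref{prop:inner}, the Bernoulli function on the two branches defines strictly increasing functions $\mathcal B_{\rm out}(\tau)$ on $(0,\tau_s)$ and $\mathcal B_{\rm in}(\tau)$ on $(1,\infty)$. The last relation in \eqref{RH} defines a decreasing map $\tau_+\mapsto\tau_-$ from $(0,1)$ onto $(1,\sqrt{\gamma/\alpha})$. Therefore
\[
\mathcal F(\tau_+):=\mathcal B_{\rm out}(\tau_+)-\mathcal B_{\rm in}(\tau_-)
\]
is continuous and strictly increasing.

On the inner branch $y<1/k<1/\alpha$. Evaluating at its point with $\tau_-^2=\gamma/\alpha$, we get
\[
\mathcal F(0^+)=c^2-\frac{c^2(1+\alpha)^2}{\alpha^2(1+y)^2}<0 .
\]
In case (a) of Proposition~\ref{prop:outer}, $\mathcal F\to+\infty$ as $\tau_+\to\tau_s$. In case (b), $\mathcal F$ has a positive limit, because $y_s<y_2\le y_e$. Hence $\mathcal F$ has exactly one zero.
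\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\emph{Existence.} Let $\xiRH>\xi_s$ be the location of the outer point in Theorem~\ref{th:match}. Dilate the inner branch so that it reaches the inner point at $\xiRH$. Use the outer branch for $\xi>\xiRH$ and the inner branch for $\xi<\xiRH$, and set $U=\xi V$ and $\Sigma=\xi C/\alpha$.

On each side $B$ solves $\xi\pp_\xi B=eB$. The outer constant of integration is fixed by \eqref{lim:exp}. The inner one is fixed by the first relation in \eqref{RH}, since $b=\alpha\sigma\rho^{-\alpha}$. The Lax inequalities hold because $\tau_+<1<\tau_-$. Finally, \eqref{origin} follows from \eqref{inner:asy} and $e=\frac{d\gamma}{2+d\gamma}+O(\xi^{2\mu})$.

\emph{Uniqueness.} Take any admissible profile satisfying \eqref{lim:exp}. The equation $w\,\xi\pp_\xi B=\cb B$ shows that neither $w$ nor its one-sided limits vanish. The mass flux is continuous across jumps, and $w\to c$ at infinity. Hence $w>0$ everywhere, and every jump has $\tau_+<1<\tau_-$.

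For large $\xi$ the profile coincides with the outer branch, by uniqueness for the regular ODE at $x=0$. It cannot follow that branch all the way to $\xi_s$. Indeed, by Proposition~\ref{prop:outer}, either $V$ would be unbounded or $V'$ would blow up at a positive $\xi$. So there is an outermost jump, at some $\xi_1>\xi_s$.

Behind this jump $\tau>1$. By Lemma~\ref{lem:unique}, the outer trace at a second jump would also have $\tau>1$, so there is no second jump. The same lemma then identifies the profile on $(0,\xi_1)$ with a dilate of the inner branch. By Theorem~\ref{th:match}, $\xi_1=\xiRH$ and the dilation is the one chosen above. The function $B$ is determined as before.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We argue in the spirit of~\cite{JT18,CCSV26}. Every density and flux in \eqref{euler} is, up to a bounded angular factor, a sum of terms
\[
|t|^{\beta}f_\pm\big(r/|t|^c\big),\qquad\beta=-\tfrac d{1+a}+j(c-1),\qquad j\in\{0,1,2,3\},
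\]
where $\pm$ is the sign of $t$. Since $k>\sqrt d\,\alpha$ and $d+3>3\sqrt d$,
\[
\beta+dc=\frac{(d+j)k-ja}{1+a}>0 .
\]
By \eqref{origin}, the functions $f_\pm$ are locally integrable against $\xi^{d-1}d\xi$. By \eqref{lim:imp} and \eqref{lim:exp}, $\xi^{-\beta/c}f_\pm(\xi)$ have a common limit at infinity.

Fix a large constant $\xi_0$. The ball $r\le\xi_0|t|^c$ contributes $O(|t|^{\beta+dc})$ to the $L^1$ norm. Outside this ball, the term is dominated by a multiple of the locally integrable function $r^{\beta/c}$. So all densities and fluxes belong to $C(\RR;L^1_{\rm loc})$, and it is enough to verify the equations for $t<0$ and $t>0$ separately.

For $t<0$ the solution is classical. For $t>0$, integrate by parts outside the ball $\{r<\epsilon\}$. The terms on the shock cancel by \eqref{RH}. On $r=\epsilon$ we have $u=O(\epsilon)$, $p=O(1)$ and $\rho=O(\epsilon^{-2d/(2+d\gamma)})$, so the convective and energy fluxes tend to zero. For a test field $\varphi$, the pressure term equals $p(\epsilon,t)\int_{r<\epsilon}\operatorname{div}\varphi=O(\epsilon^d)$. Letting $\epsilon\to0$ completes the proof.
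\end{proof}

\appendix

\section{The gradient identities}\label{app:id}

\subsection{Proof of \eqref{DH} and \eqref{DZ}}
Put $\pp=-\tau^{-1}r\pp_r$, so that $\DD=(1-\tau)\pp$. From \eqref{AC},
\[
\pp e=-eA,\qquad\pp\tau=K-(1+\alpha)W,\qquad\pp M=(\alpha M-\tau)A-J .
\]
Thus $\DD Z=(\alpha M-\tau-\sg e)S-(1-\tau)J$. By \eqref{constraint}, $(1-\tau)J=(1+\tau)(-S)+J-KM+2\tau S-2\tau S+(1+\tau)S-(1+\tau)S+(1+\tau)S$ simplifies as follows: since $\tau J=(1+\tau)S+KM$, we have $(1-\tau)J=J-KM-(1+\tau)S$. Hence $\DD Z=(1+\alpha M-\sg e)S+KM-J$, which is \eqref{DZ}.

Next apply $\pp$ to \eqref{constraint}, using $\pp K=(1+a-K)A$ and $\pp\Pi=-(\Pi+d)A$:
\[
\DD H=(H+J)\big(K-(1+\alpha)W\big)-(1+a-K)MA-(\Pi+d)W-(K+2ay)\big((\alpha M-\tau)A-J\big).
\]
By \eqref{constraint}, $2ay(W+J)=2aMA+2aKM^2$. Therefore
\[
\DD H=K(H+2\Pi)+(a-1)MA+(1-\alpha)KMA-(1+\alpha)W(H+J)+W(K-\Pi-d-2a\alpha M^2).
\]
Substituting $KMA=WJ-HS$, which also follows from \eqref{constraint}, gives \eqref{DH}.

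\subsection{Reduction to two quadratic polynomials}
Introduce
\[
X=\tfrac M\mm,\qquad\zeta=\tfrac{\sg e-1}\mm,\qquad\bz=1-\zeta=\tfrac{\sg(1-e)}\mm,\qquad z=X+\zeta=\tfrac Z\mm,\qquad\beta=\tfrac\Pi\mm .
\]
Then $aM^2=\mm\kappa X^2$. Comparing affine functions of $e$ at two values, we find
\[
K=\chi\bz,\qquad\beta=\kappa\zeta-(\lambda_0-\chi)\bz,\qquad K-\gamma\Pi-d=\ell e-(\mm+3\kappa)\zeta .
\]
Let $H=-\lambda Z$. Since $W=\theta H$, $A=(1-\theta)H$ and $S=(1-2\theta)H$, the quantity $\mathcal D_\lambda$ is affine in $\theta$. Its values at $\theta=0$ and $\theta=\frac12$ are, respectively,
\[
\alpha H^2+\big(a-1+\lambda(1+\alpha)\big)MH+\mathcal E,\qquad
-\tfrac{1+\alpha}2H^2+\tfrac H2\big((a-1)M+K-\gamma\Pi-d\big)+\mathcal E .
\]
Here $\mathcal E=K(H+2\Pi)+\lambda(KM-J)$, and
\[
\frac{\mathcal E}\mm=\chi\bz(2\beta-\lambda\zeta)-\lambda\beta+\lambda\kappa X^2=\lambda\kappa z(X-\zeta)-\bz\mathcal R_\lambda,\qquad
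\mathcal R_\lambda:=\frac{\lambda\Delta}\sg\zeta-(2\chi-\lambda)\beta .
\]
Using $\alpha\mm=\omega$ and $a\mm=\kappa$, we arrive at
\begin{equation}\label{Q}
\begin{aligned}
-\mathcal D_\lambda/\mm&=\mathcal Q:=(1-2\theta)\mathcal Q_0+2\theta\mathcal Q_1,\\
\mathcal Q_0&=\lambda z\big[(\lambda-1)\mm X+(\kappa-\lambda\omega)\zeta\big]+\bz\mathcal R_\lambda,\\
\mathcal Q_1&=\tfrac\lambda2z\big[\big(\lambda(\mm+\omega)-\mm-\kappa\big)z+\ell e\big]+\bz\mathcal R_\lambda .
\end{aligned}
\end{equation}

\section{Proof of Proposition~\ref{prop:key}}\label{app:sign}

We show that $\mathcal Q>0$. The hypotheses give $0<e<1$, so $\bz>0$. For $\lambda=\lambda_0$, formula \eqref{Q} becomes
\begin{equation}\label{Q0}
\mathcal Q_0=\lambda_0\delta z(X+\omega\zeta)+\bz\mathcal R,\qquad\mathcal Q_1=\tfrac{\lambda_0}2z(\Lambda_0z+\ell e)+\bz\mathcal R,
\end{equation}
where
\begin{equation}\label{R0}
\mathcal R=\tfrac\Delta\sg(\lambda_0\zeta-\beta)=\tfrac\Delta\sg\big[(\lambda_0-1)(1-e)+(\lambda_0-\kappa)e\big]>0 .
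\end{equation}

\subsection{The case $\tau<0$}
Here $z<0$, so $\lambda=\lambda_0$. Also $\zeta>0$, and $X=-Y/T<-T<-|\tau|$. From \eqref{Q0},
\[
(1+\tau)\mathcal Q=\lambda_0z\big[\Lambda_0(X-|\tau|\zeta)+\delta\omega(1+|\tau|)z-|\tau|\ell e\big]+(1+\tau)\bz\mathcal R .
\]
The bracket is at most $-|\tau|(\Lambda_0+\ell e)$, which is nonpositive by Lemma~\ref{lem:const}(i). Hence $\mathcal Q>0$.

\subsection{The case $\tau\ge0$, $z\le0$, $\lambda=\lambda_0$}
Now $0\le\theta\le\frac12$. By \eqref{thetaZ} if $\tau>0$, and because $\zeta>0$ if $\tau=0$, we have $X<0$ and
\[
\theta|Z|\le|y|<\tfrac{1+k|y|}{1+k}=1-e .
\]
Thus $\theta|z|<\bz/\sg$. Since $X+\omega\zeta=(1-\omega)X+\omega z\le0$, we obtain $\mathcal Q\ge\bz\mathcal R-\lambda_0\theta|z|\ell e$. This is positive if $\ell\le0$. If $\ell>0$, it exceeds
\[
\tfrac{\bz e}\sg\big[\Delta(\lambda_0-\kappa)-\lambda_0\ell\big]=\tfrac{\bz e}\sg\cdot2\kappa\Lambda_0\ge0 .
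\]
The equality follows from \eqref{ids}, since $\lambda_0(2-\kappa)=\kappa\lambda_0\big(2(\mm+\omega)-\sg\big)=\kappa(\Delta+2\Lambda_0)$.

\subsection{The case $\tau\ge0$, $z\ge0$: preliminary bounds}
First, $\zeta>0$. Indeed, $\mm\zeta>y\ge0$ if $X\ge0$, while $\zeta\ge|X|$ if $X<0$. We claim that
\begin{equation}\label{sector}
X<0\quad\Longrightarrow\quad\beta\le0\quad\text{and}\quad\zeta/\bz<(s-1)/\sg .
\end{equation}
If $X<0$, then \eqref{constraint} gives $\tau J\le KM<0$. Hence $\tau>0$, $y<0$ and $J\le KM$. The second claim follows because $\zeta/\bz$ increases with $y$ and equals $(s-1)/\sg$ at $y=0$.

The inequality $J\le KM$ reads $\beta+\chi\bz|X|-\kappa X^2\le0$. Its left side is concave in $|X|\in[0,\zeta]$, so it also holds at $|X|=0$ or at $|X|=\zeta$. In the first case $\beta\le0$. In the second case $(\chi+\kappa)\zeta\le\lambda_0-\chi$. Since $\lambda_0-\chi<\chi$, this again gives $\beta=(\lambda_0-\chi+\kappa)\zeta-(\lambda_0-\chi)\le0$.

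\subsection{The case $\tau\ge0$, $z\ge0$, $\lambda_1=\lambda_0$}
We show that both $\mathcal Q_0$ and $\mathcal Q_1$ are positive.

For $X\ge0$, clearly $\mathcal Q_0>0$. For $X<0$, the bound $\beta\le0$ means $\bz\ge\kappa\sg\zeta/(d-\kappa)$. Together with \eqref{R0} and $z(X+\omega\zeta)\ge-\frac14(1-\omega)^2\zeta^2$, this gives
\[
\mathcal Q_0\ge\lambda_0\zeta^2\Big[\frac{\kappa\Delta}{d-\kappa}-\frac{\delta(1-\omega)^2}4\Big].
\]
So we need $d\delta(1-\omega)^3<4\kappa\Delta$.
\begin{itemize}[leftmargin=2em]
\item For $d=1$, we have $\delta=0$.
\item For $d=2$, we have $\delta<1$ and $\kappa\Delta=1+(1-\kappa)^2$.
\item For $d=3$ and $\kappa>\frac32$, the left side is less than $\frac34$, and $\kappa\Delta>\frac12$.
\item For $d=3$ and $\kappa<\frac12$, use $\delta<\frac4{2+\kappa}$, $(1-\omega)^3\le1-\kappa+\frac13\kappa^2$, and
\[
(2+\kappa)\kappa\Delta-(3-3\kappa+\kappa^2)=(1-\kappa)\big(1-\tfrac43\kappa^2\big)>0 .
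\]
\end{itemize}

If $\ell\ge0$, clearly $\mathcal Q_1>0$. By \eqref{table}, the only other possibility is $d=3$ and $\frac32<\kappa<\frac53$. There
\[
|\ell|<\tfrac16,\qquad\Delta/\sg>\tfrac14,\qquad\lambda_0>\tfrac52,\qquad\text{so that}\qquad\mathcal R\ge\tfrac14(\lambda_0-\kappa)>\tfrac{\lambda_0}{12}.
\]
We also have $z(1-z)\le\bz$. For $X\ge0$ this holds because $z\ge\zeta$. For $X<0$ it holds because $\beta\le0$ gives $\bz\ge\frac12$. Since $\Lambda_0>|\ell|$,
\[
\mathcal Q_1\ge\bz\big(\mathcal R-\tfrac{\lambda_0}2|\ell|\big)>0 .
\]

\subsection{The case $\tau\ge0$, $z\ge0$, $\lambda=\lambda_1=2\chi$}
Here $d=3$ and $\frac12\le\kappa\le\frac32$. We have $2\chi(\mm+\omega)-\mm-\kappa=\Lambda_1:=\chi(2-\kappa)/\kappa$. Define
\begin{equation}\label{ratios}
\begin{gathered}
\nu=\tfrac\Delta{2-\kappa},\qquad\Gamma=1+\tfrac\mm\kappa,\qquad\varepsilon=\tfrac\nu\Gamma,\qquad h(\zeta)=\max\{1-\nu,0\}\,\tfrac{1+\mm\zeta}\Gamma,\\
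\mathsf p=\tfrac\kappa\chi,\qquad\mathsf q=\tfrac{\lambda_0-\chi}\chi,\qquad\mathsf r=1+\tfrac\kappa{\Lambda_1}\big(1-\tfrac23\chi\big).
\end{gathered}
\end{equation}
Then \eqref{Q} gives
\[
\frac{\mathcal Q}{2\chi\Lambda_1}\ge(1-2\theta)f_0+\theta f_1,\qquad
f_0=z(\mathsf rz-\zeta)+\varepsilon\zeta\bz,\qquad f_1=z\big(z-h(\zeta)\big)+2\varepsilon\zeta\bz .
\]
Dividing \eqref{constraint} by $\mm\chi$ gives $(1-2\theta)g_1=\theta g_0$, where
\[
g_1=(1+\zeta)z+\zeta\bz,\qquad g_0=\bz\big(\mathsf q-(1+\mathsf p)\zeta\big)+\big(1-(1+2\mathsf p)\zeta\big)z+\mathsf pz^2 .
\]
We use the following bounds, which are proved in Appendix~\ref{app:const}.

\begin{lemma}\label{lem:ratios}
For $d=3$ and $\frac12\le\kappa\le\frac32$:
\begin{enumerate}
\item $\varepsilon\ge\frac2{15}$, $\mathsf r\ge1$, $\mathsf p\le\frac97$ and $1+\mathsf p\le\frac83\mathsf q$;
\item $h(\frac14)^2<\frac32\varepsilon$, $h(\frac12)^2<2\varepsilon$, $h(1)\le1$ and $h(\frac14)\le\frac23\mathsf q$;
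\item $(s-1)/\sg\le\min\{1,4\varepsilon\mathsf r\}$.
\end{enumerate}
\end{lemma}

\emph{The range $\zeta\ge\frac14$.} If $X\ge0$, then $z\ge\zeta$ and $f_0>0$. If $X<0$, then $f_0\ge\zeta(\varepsilon\bz-\frac\zeta{4\mathsf r})>0$ by \eqref{sector} and (iii).

The convex function $h(\zeta)^2-8\varepsilon\zeta\bz$ is negative at $\frac14$ and at $\frac12$. Hence, for $\frac14\le\zeta\le\frac12$, we have $f_1>0$ for every real $z$.

If $\zeta>\frac12$, then $X\ge0$ by \eqref{sector} and (iii). So $z\ge\zeta>h/2$, and $f_1\ge\zeta(\zeta-h(\zeta)+2\varepsilon\bz)$. The last factor is affine in $\zeta$. It is positive at $\frac12$, by the previous step with $z=\zeta=\frac12$, and nonnegative at $1$. Thus $f_1>0$ again, and $\mathcal Q>0$.

\emph{The range $0<\zeta\le\frac14$.} Let $h_*=h(\frac14)$ and $\mathsf l=h_*(1-4\zeta)/(\mathsf q\bz)\ge0$. By the constraint,
\[
(1-2\theta)f_0+\theta f_1=(1-2\theta)(f_0-\mathsf lzg_1)+\theta(f_1+\mathsf lzg_0).
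\]
We show that both terms in parentheses are positive. By (i), $g_0\ge\mathsf q\bz(1-\frac83\zeta)$, and therefore
\[
f_1+\mathsf lzg_0\ge z^2-\tfrac43h_*\zeta(5-8\zeta)z+2\varepsilon\zeta\bz .
\]
This quadratic has negative discriminant, because $h_*^2<\frac32\varepsilon$ and
\[
3(1-\zeta)-\zeta(5-8\zeta)^2=(1-4\zeta)^2(3-4\zeta)\ge0 .
\]
Next,
\[
f_0-\mathsf lzg_1\ge\big(1-\mathsf l(1+\zeta)\big)z^2-(1+\mathsf l\bz)\zeta z+\varepsilon\zeta\bz .
\]
Since $\mathsf l\bz\le\frac23(1-4\zeta)$ and $\varepsilon\ge\frac2{15}$, this is positive provided that
\[
\tfrac19\zeta(5-8\zeta)^2<\tfrac8{45}(1+3\zeta+8\zeta^2).
\]
The difference of the two sides, multiplied by $45$, is $8-101\zeta+464\zeta^2-320\zeta^3\ge8-101\zeta+384\zeta^2$. This is positive because $101^2<4\cdot8\cdot384$. The proof of Proposition~\ref{prop:key} is complete. \qed

\section{Bounds on the constants}\label{app:const}

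In terms of $\kappa\in(0,\sqrt d)$ we have
\begin{equation}\label{table}
\begin{array}{c|ccc}
&\mm&\Delta&\ell\\ \hline
d=1&2/\kappa-2\kappa&2/\kappa-1&(1-\kappa)(2-\kappa)/\kappa\\
d=2&2/\kappa-\kappa&2/\kappa+\kappa-2&2(1-\kappa)^2/\kappa\\
d=3&2/\kappa-2\kappa/3&2/\kappa+4\kappa/3-3&2/\kappa+7\kappa/3-5
\end{array}
\end{equation}
For $d=3$, the function $\ell$ is positive when $\kappa\le\frac12$ and when $\kappa\ge\frac53$, and $\Delta\ge4\sqrt{2/3}-3>\frac14$.

\begin{proof}[Proof of Lemma~\ref{lem:const}]
(i) The table gives $\Delta>0$. Next, $\sg(\lambda_0-\kappa)=d-\kappa+\mm(1-\kappa)$ is positive if $\kappa\le1$. If $\kappa>1$, then $d\ge2$ and $\mm(\kappa-1)<\frac2d(d-\kappa)$, so it is again positive.

The bound $\ell+\Lambda_0>0$ is clear for $d\le2$. For $d=3$, write $\kappa=\frac65+v$. Then
\[
9\kappa^2\sg(\ell+\Lambda_0)=36-36\kappa-27\kappa^2+39\kappa^3-10\kappa^4=\tfrac{72}{125}-\tfrac{36}{25}v+v^2(27-9v-10v^2).
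\]
The last factor exceeds $19$ for $0<\kappa<\sqrt3$, and $\frac{72}{125}-\frac{36}{25}v+19v^2>0$.

Finally, \eqref{ids} gives $(1+\alpha)\lambda_0=1+a+(d-1)(1-\omega)/\sg$, and $\sg-2(1-\omega)=2/\kappa-1>0$.

(ii) We have $1/\mm=\sqrt{d\alpha\gamma/2}>\sqrt d\,\alpha$. Hence
\[
\mathcal P_n(1/\mm)=-\tfrac1{n\mm}\big(1-a+\tfrac{d+2}\mm\big)-\tfrac{2a(1+a)}{n^2}<0 .
\]

(iii) Direct substitution gives
\begin{align*}
\mathcal P_n\big(\alpha+\tfrac{1+a}n\big)&=\alpha^2-\tfrac{a\gamma}2+\tfrac1n\big(\alpha(1+3a)-\tfrac{a\gamma(d+2)}2\big)<0,\\
\mathcal P_n\big(\gamma+\tfrac{2(1+a)}n\big)&=\gamma\big(\gamma-\tfrac a2\big)+\tfrac\gamma n\big(3+4a-\tfrac{ad}2\big)+\tfrac{2(1+a)(1+2a)}{n^2}>0 .
\end{align*}

(iv) By (ii), $k^2>a\gamma/2$. So for this fixed $k$, the quantity $n\mathcal P_n(k)$ increases with $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ratios}]
Here $\Gamma=\frac{6+\kappa^2}{3\kappa^2}$ and $\mathsf q=\frac{3-\kappa}{\mm+\kappa}$, and $\mm\ge\frac13$.

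(i) The bound on $\varepsilon$ follows from
\[
15\kappa(6-9\kappa+4\kappa^2)-2(2-\kappa)(6+\kappa^2)=(2\kappa-1)(31\kappa^2-54\kappa+24)\ge0 .
\]
Since $\chi=1+\frac{\kappa-1}\sg\le\frac32$, we have $\mathsf r\ge1$. Next, $\mathsf p=1+\frac{(\kappa-1)\mm}{\mm+\kappa}\le1+\frac12\cdot\frac47$. The inequality $1+\mathsf p\le\frac83\mathsf q$ is equivalent to $\kappa(3-\kappa)^2\ge3$, which holds on $[\frac12,\frac32]$.

(ii) We have
\[
16\Delta-5(2-\kappa)=\tfrac{32}\kappa+\tfrac{79\kappa}3-58>0,
\]
because $32\cdot79/3>29^2$. So $\nu>\frac5{16}$. We may assume $\nu<1$, since otherwise $h=0$. Then
\[
\frac{h(\zeta)^2}\varepsilon=\frac{(1-\nu)^2}\nu\cdot\frac{(1+\mm\zeta)^2}\Gamma\le\frac{121}{80}\cdot\frac{(1+\mm\zeta)^2}\Gamma .
\]
Since $\kappa\mm<2$ and $\kappa\le\frac32$, we have $(1+\frac\mm4)^2\le1+\frac78\frac\mm\kappa$. As $\frac\mm\kappa\ge\frac29$, this is at most $\frac{43}{44}\Gamma$, and $\frac{121}{80}\cdot\frac{43}{44}<\frac32$. Similarly,
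\[
\frac{(1+\mm/2)^2}\Gamma=\frac{(3+3\kappa-\kappa^2)^2}{3(6+\kappa^2)}\le\frac{(4+\kappa)^2}{3(6+\kappa^2)}\le\frac{11}9,\qquad\frac{121}{80}\cdot\frac{11}9<2 .
\]
Also $h(1)=(1-\nu)\mathsf p\le\frac{11}{16}\cdot\frac97<1$. Finally, $\Delta>\frac14$ and $\kappa(1+\frac\mm4)\le\frac23(1+\kappa)$ give
\[
\frac{h(1/4)}{\mathsf q}=(1-\nu)\frac{\kappa(1+\mm/4)}{3-\kappa}\le\frac{(7-4\kappa)(1+\kappa)}{6(2-\kappa)(3-\kappa)}\le\frac23 .
\]
The last step is equivalent to $8\kappa^2-23\kappa+17\ge0$, which holds for all $\kappa$.

(iii) Lemma~\ref{lem:const}(iv) says that $s$ is at most the positive root of
\[
\Psi(v)=v\big(v-\tfrac{\mm-\kappa}2\big)-\tfrac92-\tfrac{\kappa^2}6 .
\]
Let $\kappa\ge1$. Then $\Psi(\frac94)=\frac9{16}+\frac{15}8\kappa-\frac9{4\kappa}-\frac{\kappa^2}6$ increases with $\kappa$, and it equals $\frac1{48}$ at $\kappa=1$. So $s-1<\frac54$. On the other hand $\sg\ge\frac43$, and $4\varepsilon\sg=4\nu\mathsf p>\frac54$ because $\mathsf p\ge1$.

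Let $\kappa\le1$ and $v=1+\frac59\sg$. Using $\mm\ge\frac4{3\kappa}\ge\frac43$,
\[
v\big(v-\tfrac{\mm-\kappa}2\big)\ge\big(\tfrac{14}9+\tfrac{20}{27\kappa}\big)\big(\tfrac{44}{27}+\tfrac\kappa2\big)\ge\tfrac{62}{27}\cdot\tfrac{115}{54}>\tfrac{14}3 ,
\]
where the middle product decreases on $(0,1]$. Hence $\Psi(v)>0$ and $(s-1)/\sg<\frac59$. Since $\chi\le1$, we have $\mathsf r\ge1+\frac{\kappa^2}{3(2-\kappa)}\ge\frac{19}{18}$. Therefore $4\varepsilon\mathsf r\ge\frac8{15}\cdot\frac{19}{18}>\frac59$.
\end{proof}

\end{document}
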